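\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\mathbf e}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal{HF}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\title{A sharp Leray--Serre theorem for Lagrangian Floer cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We construct a Leray--Serre spectral sequence for the Floer cohomology of a fibered Lagrangian in a compact symplectic fibration, with no monotonicity or rationality hypothesis. Suppose that $T^\tau$ annihilates the Floer cohomology of the fiber Lagrangian, and let $c$ be the Lusternik--Schnirelmann category of the base Lagrangian. We show that the Floer cohomology of the total Lagrangian vanishes over the Novikov field if every stable disk that leaves the fibers has area greater than $(c+1)\tau$. This threshold is optimal for every $c\geq1$, even for small monotone fibers over a rational base. We also prove a vanishing theorem that is uniform over all local systems and weak Maurer--Cartan solutions.
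\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The cohomology of a fiber bundle can be assembled from that of its base and fiber. One would like to compute Lagrangian Floer cohomology in the same way, and the difficulty is that holomorphic disks need not stay in the fibers. Results in this direction include the spectral sequences of Oancea \cite{Oa} and Hutchings \cite{Hu}, the Gysin sequences of Perutz \cite{Pe} and Biran--Khanevsky \cite{BK}, and Amorim's K\"unneth theorem \cite{Am}.

The closest earlier work is by Schultz \cite[Theorems 1.4, 1.5]{S1}, continued in \cite{S2}. He assumes that the fibers are small and monotone, that the fiber Lagrangian has minimal Maslov index at least two, and that the base and its Lagrangian are rational. He constructs a spectral sequence from a family Floer cohomology to the Floer cohomology of the total Lagrangian, and states that vanishing for the fiber implies vanishing for the total space. An extension to rational fibers is proposed in \cite[Remark 1.6]{S1}. In this paper we remove the monotonicity, Maslov index and rationality hypotheses, and we replace ``small'' by an optimal inequality.

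\begin{definition}
A \emph{symplectic fibration} is a fiber bundle $F\to(E,\omega)\xrightarrow{\pi}(B,\omega_B)$ of closed connected manifolds, where $\omega$ and $\omega_B$ are symplectic and $\omega$ is nondegenerate on the fibers. A \emph{fibered Lagrangian} is a closed, oriented, relatively spin Lagrangian $L\subset E$ on which $\pi$ restricts to a bundle
$$L_F\to L\to L_B,$$
with $L_B\subset B$ Lagrangian and $L_F$, $L_B$ connected.
\end{definition}

We fix $p\in L_B$ and take $(F,L_F)$ to be the fiber over $p$. An orientation of $T_pL_B$ induces an orientation and a relative spin structure on $L_F$. Throughout, $c$ is the Lusternik--Schnirelmann category of $L_B$: the least integer such that $L_B$ is covered by $c+1$ open sets whose inclusions are null-homotopic. Thus $c\leq\dim L_B$, and $c=m$ for $L_B\cong\PP^m$.

\begin{definition}
An $\omega$-tame almost complex structure $J$ is \emph{fibered} if $\pi$ is $(J,J_B)$-holomorphic for some $\omega_B$-tame $J_B$. For such a $J$, let $\hbar\in(0,\infty]$ be the least area of a stable $J$-holomorphic disk with boundary on $L$ that is not contained in a fiber.
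\end{definition}

For a weak coupling form $a+K\pi^*\omega_B$ with $K$ large, as in \cite{GLS,S1}, fibered structures exist and $\hbar$ grows at least linearly in $K$ (Lemma \ref{coupling}).

Let $\Lambda$ be the Novikov field of series $\sum a_iT^{\lambda_i}$ with $a_i\in\C$ and $\lambda_i\to\infty$. Let $\Lambda_0$ be its valuation ring, $\Lambda_+$ the maximal ideal, and
$$R_\lambda:=\Lambda_0/T^\lambda\Lambda_0\qquad(0<\lambda<\infty).$$
We use the de Rham model of Fukaya--Oh--Ohta--Ono, recalled in section \ref{moduli}. A \emph{brane} on $L$ is a pair $(\rho,b)$, where $\rho\in\Hom(H_1(L;\Z),\Lambda_0^\times)$ is a local system and $b\in H^{odd}(L;\Lambda_+)$ solves the weak Maurer--Cartan equation. We write $\rho$ also for its restriction to $L_F$.

\begin{theorem}[Spectral sequence]\label{A}
Let $L$ be a fibered Lagrangian, $J$ a fibered almost complex structure, $(\rho,b)$ a brane on $L$, and $\lambda\leq\hbar$.
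\begin{enumerate}
\item The element $b$ restricts to a weak Maurer--Cartan solution $b_F$ for $L_F$ over $R_\lambda$. There is a local system $\HH$ on $L_B$ with stalk $HF(L_F,\rho,b_F;R_\lambda)$, and a spectral sequence
$$\mathcal E_2^i=H^i(L_B;\HH)\ \Longrightarrow\ HF(L,\rho,b;R_\lambda).$$
\item There is a second spectral sequence, each column of whose first page is $HF(L,\rho,b;R_\lambda)$. It converges to $HF(L,\rho,b;\Lambda_0)$ after finitely many pages.
\end{enumerate}
\end{theorem}

\begin{theorem}[Vanishing criterion]\label{B}
In the setting of Theorem \ref{A}, suppose that $T^\tau$ annihilates $HF(L_F,\rho,b_F;R_\lambda)$ and that
$$(c+1)\,\tau<\lambda\leq\hbar .$$
Then $T^{(c+1)\tau}$ annihilates $HF(L,\rho,b;\Lambda_0)$. In particular $HF(L,\rho,b;\Lambda)=0$.
\end{theorem}

The number $\tau$ depends on the brane. If the fiber has no nontrivial brane at all, this dependence can be removed.

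\begin{theorem}[Uniform vanishing]\label{C}
Suppose that every brane on $L_F$ has zero Floer cohomology over $\Lambda$. Then there is a constant $N$, depending only on the relatively spin Lagrangian $L_F\subset F$, such that every brane on $L$ has zero Floer cohomology over $\Lambda$ whenever $\hbar>(c+1)N$. For weak coupling forms this holds for all sufficiently large $K$.
\end{theorem}

The inequality in Theorem \ref{B} cannot be weakened, even under the hypotheses of \cite{S1}.

\begin{theorem}[Sharpness]\label{D}
Let $m\geq1$ and $K>m+1$. There is a symplectic fibration with weak coupling form $a+K\pi^*\omega_B$, monotone fiber $\PP^1\times\PP^1$ and rational base $\PP^m\times\PP^m$, together with a fibered Lagrangian $T^2\to L\to\PP^m$ with monotone fiber and $\hbar=K$, that has the following property. For some local system $\rho$, the pair $(\rho,0)$ is a brane with $b_F=0$, the element $T^{K/(m+1)}$ annihilates $HF(L_F,\rho,0;\Lambda_0)$, and
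$$HF(L,\rho,0;\Lambda)\neq0.$$
\end{theorem}

The criterion in \cite[Theorem 1.5(2)]{S1} is stated for large $K$, with no relation between $K$ and the brane. Theorem \ref{D} shows that, in the model used here, it fails in that form however large $K$ is. Theorems \ref{B} and \ref{C} are two ways to repair it. The existence of a Maurer--Cartan solution is a hypothesis in \cite{S1}. Proposition \ref{exist} constructs one when the disks in the fibers have positive Maslov index, $T^\tau$ annihilates the Floer cohomology of the fiber, and $\hbar>2(c+1)\tau$.

We comment on the method. Obstruction spaces for disks in the fibers can be chosen tangent to the fibers. The $A_\infty$ operations modulo $T^\hbar$ are then local over $L_B$, and can be pulled back along any smooth map to $L_B$. This is a twisted form of the parametrized structures in \cite{Fu,F3}; disks in the fibers are used in a similar way for Borel constructions in \cite{KLZ}. Once locality is known, the spectral sequence comes from a \v Cech complex, and the constant $c+1$ comes from the classical cup-length argument \cite{CLOT}. Theorem \ref{C} uses Fukaya's rigid analytic family of Floer complexes \cite{Fu}, developed further by Yuan \cite{Yu}. The example in Theorem \ref{D} is modelled on the Lagrangian sphere $S^{2m+1}\subset\C^{m+1}\times\PP^m$ of \cite{ALP}. The use of relative spin structures to force nonvanishing also appears in \cite{Sm}.

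\begin{remark}
We work in characteristic zero, and we do not compare the de Rham model with the pearly model of \cite{S1}. The threshold is optimal as a function of $c$. We do not claim that it is optimal for each individual $L_B$.
\end{remark}

\subsection{Example: Gelfand--Cetlin fibers}
Let $L_F\cong S^3$ be the non-torus Gelfand--Cetlin fiber in the monotone flag manifold of $\C^3$. Maslov indices are multiples of $4$; let $\alpha$ be the area of a class of index $4$. If $\nu$ generates $H^3(L_F)$ and $\e$ is the unit, then $\m_1(\nu)=\kappa T^\alpha\e$ for degree reasons. By Nohara--Ueda \cite[Theorem 1.1]{NU}, $\kappa\neq0$. For $b\in\Lambda_+\nu$, the additional terms in $\m_1^b(\nu)$ lie in $T^\alpha\Lambda_+\e$. So Theorem \ref{B} applies with $\tau=\alpha$ for every $b_F$. Together with Proposition \ref{exist}, this gives:

\begin{proposition}
Let $L$ be a fibered Lagrangian with this fiber, over any base. If $\hbar>(c+1)\alpha$, then every brane on $L$ has zero Floer cohomology over $\Lambda$. If $\hbar>2(c+1)\alpha$, then branes on $L$ exist.
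\end{proposition}

For the base $U(3)$ considered in \cite[\S1.1]{S1} we have $c=3$, so the two thresholds are $4\alpha$ and $8\alpha$.

\subsection{Outline}
Section \ref{fibrations} collects two facts about fibrations, and section \ref{moduli} states the foundational results that we use. Section \ref{trans} constructs vertical perturbation data. Theorems \ref{A} and \ref{B} are proved in section \ref{LS}, Theorem \ref{C} in section \ref{uniform}, and Theorem \ref{D} in section \ref{sharp}.

\section{Symplectic fibrations}\label{fibrations}

Write $TF:=\ker d\pi$, and let $(F_q,L_q)$ be the fiber over $q\in L_B$. A fibered $J$ preserves $TF$. Call a class $\beta\in H_2(E,L;\Z)$ \emph{vertical} if $\omega_B(\pi_*\beta)=0$.

\begin{lemma}\label{infiber}
Let $J$ be fibered, and let $u$ be a map from a nodal disk to $(E,L)$ such that $\bar\partial_Ju$ takes values in $TF$. Then $\omega_B(\pi_*[u])\geq0$, with equality if and only if $u$ lies in a fiber.
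\end{lemma}
\begin{proof}
The map $\pi\circ u$ is $J_B$-holomorphic, and $\omega_B$ tames $J_B$.
\end{proof}

In particular, a sum of classes of stable disks is vertical only if each summand is, and a non-vertical sum has area at least $\hbar$.

\begin{lemma}\label{coupling}
Let $a$ be a closed two-form on $E$ that is nondegenerate on the fibers and vanishes on $L$. Put $\omega_K=a+K\pi^*\omega_B$. There are constants $K_0,\hbar_B>0$ and a single $J$ that is fibered for every $\omega_K$ with $K\geq K_0$, and for which $\hbar\geq(K-K_0)\hbar_B$.
\end{lemma}
\begin{proof}
Split $TE=TF\oplus H$, where $H$ is the $a$-orthogonal complement of $TF$. Let $J$ be the sum of an $a$-tame structure on $TF$ and the lift to $H$ of a tame $J_B$. For $v\in TF$ and $h\in H$,
$$\omega_K(v+h,J(v+h))=a(v,Jv)+a(h,Jh)+K\omega_B(\pi_*h,J_B\pi_*h).$$
By compactness this is positive definite for all $K$ at least some $K_0$. Let $\hbar_B>0$ be a lower bound for the areas of nonconstant $J_B$-holomorphic spheres and disks on $L_B$. A non-vertical stable disk of class $\beta$ has
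$$\omega_K(\beta)=\omega_{K_0}(\beta)+(K-K_0)\,\omega_B(\pi_*\beta)\geq(K-K_0)\hbar_B.\qedhere$$
\end{proof}

\section{Moduli of disks and perturbation data}\label{moduli}

This section contains no new results. Let $L$ be a closed, connected, relatively spin Lagrangian in a closed symplectic manifold $X$, and let $J$ be tame. Let $\M_{k+1}(\beta)$ be the space of stable disks of class $\beta$ with $k+1$ boundary marked points. Let $\Gamma\subset H_2(X,L;\Z)$ be the monoid generated by the classes of stable disks. Only finitely many elements of $\Gamma$ have area below a given bound.

A \emph{perturbation datum up to area $A$} consists of the following two choices for the classes with $\omega(\beta)\leq A$.

The first is a system of \emph{obstruction bundle data} \cite[Definition 5.1]{F2}. To $\mathbf p\in\M_{k+1}(\beta)$ and a nearby, possibly non-holomorphic, map $\mathbf x=(\Sigma,u)$ it assigns a finite dimensional space $V_{\mathbf p}(\mathbf x)$ of $u^*TX$-valued $(0,1)$-forms, supported away from the boundary and the special points. These spaces are smooth in $\mathbf x$, semicontinuous in $\mathbf p$, invariant under automorphisms, disk-component-wise \cite{F3}, and compatible with forgetting boundary marked points \cite[\S3]{Fu}. At $\mathbf x=\mathbf p$, the space $V=V_{\mathbf p}(\mathbf p)$ and the linearized operator $D_u$ satisfy:
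\begin{enumerate}
\item[(T)] $D_u$ is surjective modulo $V$, and evaluation $D_u^{-1}(V)\to T_{u(z)}L$ is surjective for each $z\in\partial\Sigma$;
\item[(E)] $\mathrm{Aut}(\mathbf p)$ acts effectively on $D_u^{-1}(V)$ modulo infinitesimal automorphisms of the domain.
\end{enumerate}
The Kuranishi chart at $\mathbf p$ is $\{\mathbf x:\bar\partial_Ju\in V_{\mathbf p}(\mathbf x)\}$.

The second is a system of small CF-perturbations of these charts \cite{F4}, \cite[\S5]{Fu}. They are compatible with the boundary decompositions and the forgetful maps, and $\ev_0$ is a submersion on their zero sets.

We recall how obstruction bundle data are produced; see \cite[\S11]{F2}, \cite[\S\S7--8]{F3} and \cite[\S\S2--3]{Fu}. By induction on area one selects finitely many stable maps. At each of them one chooses an invariant finite dimensional space of forms satisfying (T) and (E), which we call a \emph{seed}. The space $V_{\mathbf p}(\mathbf x)$ is a sum of copies of seeds, moved to $\mathbf x$ by parallel transport along short geodesics for a fixed Hermitian connection. A seed is used only if its class is a summand of the class of $\mathbf p$. The seeds are perturbed slightly so that these sums are direct. Apart from this, the seeds and the connection are arbitrary.

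A perturbation datum defines operations on differential forms: $\m_{1,0}=d$, and otherwise
\begin{equation}\label{ops}
\m_{k,\beta}(x_1,\dots,x_k)=\pm(\ev_0)_!(\ev_1^*x_1\wedge\dots\wedge\ev_k^*x_k).
\end{equation}
They have degree $2-k-\mu(\beta)$, where $\mu$ is the Maslov index. Here $(\ev_0)_!$ is a finite sum of fiber integrals $\int_{Z/L}\varpi\wedge(\cdot)$. Each $Z$ is a local zero set of the perturbation, $\ev_0:Z\to L$ is a relatively oriented submersion on every stratum, and $\varpi$ is a compactly supported form. As in \cite{ST}, we normalize the signs so that they depend only on $k$ and the degrees.

\begin{theorem}[{\cite[Theorems 1.1, 1.2 and \S\S7--13]{Fu}, \cite[\S\S4.2, 5.4]{F1}, \cite{F3,F4}}]\label{found}\leavevmode
\begin{enumerate}
\item Obstruction bundle data as above can be completed to a perturbation datum. The operations \eqref{ops} satisfy the $A_\infty$ relations in each class of area at most $A$, with strict unit $\e=1$.
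\item There is a strictly unital $A_\infty$-algebra $CF(L)=(H^*(L;\C),\m_{k,\beta})$, with $\beta\in\Gamma$ and $\m_{1,0}=0$. Up to unital isomorphism it is independent of all choices, including $J$.
\item For any perturbation datum there are unital $A_\infty$-homomorphisms $CF(L)\to\Omega(L)$ and $\Omega(L)\to CF(L)$ up to area $A$. Their components $f_{k,\beta}$ have $\beta\in\Gamma$ and degree $1-k-\mu(\beta)$. Moreover $f_{0,0}=0$, and $f_{1,0}$ induces the identity of $H^*(L;\C)$.
\item In $CF(L)$, the sum over all insertions of $j$ copies of $\xi\in H^1(L;\C)$ among the inputs of $\m_{k,\beta}$ equals $\frac1{j!}\langle\xi,\partial\beta\rangle^j\m_{k,\beta}$.
\end{enumerate}
\end{theorem}

See also \cite{AF} for a recent account. Given a local system $\rho$, put
$$\m_k=\sum_\beta\rho(\partial\beta)T^{\omega(\beta)}\m_{k,\beta}.$$
For odd $b$, let $\m_k^b$ be obtained by inserting $b$ in all possible ways. The weak Maurer--Cartan equation says that $\m_0^b$ is a multiple of $\e$. In that case $(\m_1^b)^2=0$, and the cohomology $HF$ is a $\Z/2$-graded algebra with unit $\e$. Hence a scalar $r$ annihilates $HF$ if and only if $r\e$ is exact.

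\section{Transversality in the vertical direction}\label{trans}

From now on $L\subset E$ and $J$ are fibered.

\begin{lemma}\label{linear}
Let $u$ be a stable disk in $(F_q,L_q)$, and let $V$ be an invariant finite dimensional space of $u^*TF$-valued $(0,1)$-forms. Then $V$ satisfies {\rm(T)} and {\rm(E)} for $(E,L)$ if and only if it satisfies them for $(F_q,L_q)$.
\end{lemma}
\begin{proof}
Let $D$ and $D^F$ be the linearized operators in $E$ and in $F_q$. Then $D^F$ is the restriction of $D$ to vertical sections. Since $\pi$ is holomorphic and $\pi\circ u$ is constant, we have $d\pi\circ D=\bar\partial\circ d\pi$. Here $\bar\partial$ is the standard operator on maps $(\Sigma,\partial\Sigma)\to(T_qB,T_qL_B)$. As $\Sigma$ has genus zero and one boundary component, $\bar\partial$ is surjective and its kernel consists of the constants $T_qL_B$.

Condition (T) says that, for each $z\in\partial\Sigma$, the operator restricted to sections vanishing at $z$ is surjective modulo $V$. On such sections $\bar\partial$ is bijective. By the snake lemma, the restrictions of $D$ and $D^F$ have the same kernel and cokernel modulo $V$. So the two versions of (T) are equivalent.

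When they hold, there is an equivariant exact sequence
$$0\to(D^F)^{-1}(V)\to D^{-1}(V)\to T_qL_B\to0.$$
The finite automorphism group acts trivially on the last term, so the two versions of (E) are also equivalent.
\end{proof}

The same proof applies to spheres in a fiber, with an interior point $z$ and with $T_qB$ in place of $T_qL_B$.

\begin{proposition}\label{vertical}
For every $A$ there is a perturbation datum for $(E,L)$ up to area $A$ with the following properties.
\begin{enumerate}
\item For vertical $\beta$, every point of every chart of $\M_{k+1}(\beta)$ is a map into a single fiber. In particular $\pi\circ\ev_i=\pi\circ\ev_0$ for all $i$.
\item Restricting to the maps into $F$ gives a perturbation datum for $(F,L_F)$, with the same relative orientations of $\ev_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We run the construction recalled in section \ref{moduli} with two specific choices. First, we use a Hermitian connection on $TE$ that preserves the complex subbundle $TF$. Second, at a stable map contained in a fiber we choose a seed for that fiber. It is a seed for $E$ by Lemma \ref{linear}.

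The general position argument that makes the sums direct uses only that the forms supported in a given open set make up an infinite dimensional space. This remains true for $TF$-valued forms, so we perturb these seeds among $TF$-valued forms. Seeds in non-vertical classes are chosen freely. We complete the result to a perturbation datum by Theorem \ref{found}(1).

By Lemma \ref{infiber}, a vertical class has only vertical summands. So for vertical $\beta$, every $V_{\mathbf p}(\mathbf x)$ consists of $TF$-valued forms. By Lemma \ref{infiber} again, any $u$ with $\bar\partial_Ju\in V_{\mathbf p}(\mathbf x)$ lies in a fiber. This proves (1). The identity $\pi\circ\ev_i=\pi\circ\ev_0$ survives the passage to good coordinate systems and collars in \cite{F4}, since these steps only restrict the evaluation maps or compose them with retractions.

For (2), assign the same space $V_{\mathbf p}(\mathbf x)$ to maps $\mathbf p,\mathbf x$ into $F$. It consists of $TF$-valued forms, and it satisfies (T) and (E) for $(F,L_F)$ by Lemma \ref{linear}. The remaining requirements are inherited by restriction. By (1), the resulting charts are the fibers over $p$ of the submersions $\pi\circ\ev_0$.

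The map $\pi\circ\ev_0$ is also a submersion on the perturbed zero sets. So the CF-perturbations restrict to these fibers, and $\ev_0$ is a submersion onto $L_F$ on their zero sets. The boundary decompositions and forgetful maps commute with $\pi\circ\ev_0$, so both compatibilities are preserved.

Finally, the relative spin structure on $L_F$ is induced by $TL|_{L_F}\cong TL_F\oplus T_pL_B$. The second summand contributes the trivial boundary problem, whose operator is bijective on sections vanishing at the marked point $z_0$. Hence the fibers of $\ev_0$ receive the same orientation in $E$ and in $F$.
\end{proof}

\section{Leray--Serre for Floer cohomology}\label{LS}

\subsection{Coefficient systems}
We prove the main result over general nilpotent coefficients, which we will need in section \ref{sharp}.

\begin{definition}
A \emph{coefficient system} is a commutative $\C$-algebra $R$ with a map $w:\Gamma\to R$ such that $w(0)=1$, $w(\beta+\beta')=w(\beta)w(\beta')$, and $w(\beta)=0$ for all but finitely many $\beta$. It is \emph{vertical} if $w$ vanishes on all non-vertical classes.
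\end{definition}

Note that $w(\beta)$ is nilpotent for $\beta\neq0$. The main example is
\begin{equation}\label{mainw}
R=R_\lambda,\qquad w(\beta)=\rho(\partial\beta)T^{\omega(\beta)},
\end{equation}
which is vertical when $\lambda\leq\hbar$. For larger $\lambda$ one may set $w=0$ on non-vertical classes by hand. This corresponds to putting $q=0$ in the two-variable ring of \cite{S1}.

Given $(R,w)$, we tensor all algebras with $R$ over $\C$ and sum the components of all operations and homomorphisms with the weights $w(\beta)$. We take $A$ larger than every area in the support of $w$. Weak Maurer--Cartan solutions are required to have nilpotent coefficients. The fiber receives the coefficient system obtained by composing $w$ with $H_2(F,L_F)\to H_2(E,L)$.

\begin{lemma}\label{push}
Let $f$ be a unital $A_\infty$-homomorphism and $b$ a weak Maurer--Cartan solution. Then $f_*b=\sum_kf_k(b,\dots,b)$ is a weak Maurer--Cartan solution, and $f_1^b$ is a chain map preserving $\e$. If $f_{1,0}$ is a quasi-isomorphism for $\m_{1,0}$, then $f_1^b$ is a quasi-isomorphism.
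\end{lemma}
\begin{proof}
The homomorphism relations give $\m_0^{f_*b}=f_1^b(\m_0^b)$. They also show that $f_1^b$ is a chain map up to terms in which $\m_0^b$ is an input of $f_2^b$, and these vanish by unitality.

Let $\mathfrak n$ be the ideal generated by the coefficients of $b$ and the $w(\beta)$ with $\beta\neq0$. It is nilpotent, so its powers give a finite filtration. On the graded pieces, the differentials are $\m_{1,0}\otimes1$ and the map is $f_{1,0}\otimes1$. The last claim follows.
\end{proof}

\subsection{Family Floer cohomology}
Fix a vertical coefficient system and a datum as in Proposition \ref{vertical}. For a smooth map $S\to L_B$ from a manifold $S$, put
$$L_S:=S\times_{L_B}L,\qquad \mathcal C(S):=\Omega(L_S)\otimes R.$$
For vertical $\beta$, replace each $Z$ in the description of \eqref{ops} by $S\times_{L_B}Z$. By Proposition \ref{vertical}(1), all the evaluation maps lift to maps from this space to $L_S$. The zeroth one is a base change of $\ev_0$, so it is a relatively oriented submersion. Thus \eqref{ops} defines operations on $\mathcal C(S)$.

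The $A_\infty$ and unit relations follow from Stokes' formula on the fibers of $\ev_0$ and from the boundary and forgetful compatibilities. All of these are preserved by fiber product with $S$. Hence $\mathcal C(S)$ is a unital $A_\infty$-algebra. Fiber integration commutes with base change, so any map $S'\to S$ over $L_B$ induces a strict unital homomorphism $\mathcal C(S)\to\mathcal C(S')$.

Since $w$ is vertical, $\mathcal C(L_B)$ is the de Rham algebra of $L\subset E$. By Proposition \ref{vertical}(2), $\mathcal C(p)$ is the de Rham algebra of $L_F\subset F$. Theorem \ref{found}(3) now gives the \emph{restriction homomorphism}
$$\mathfrak r:CF(L)\otimes R\to\mathcal C(L_B)\to\mathcal C(p)\to CF(L_F)\otimes R.$$

Let $b$ be a weak Maurer--Cartan solution in $CF(L)\otimes R$, and put $b_F:=\mathfrak r_*b$. Push $b$ forward to $\mathcal C(L_B)$ and pull the result back to each $\mathcal C(S)$. We denote all these elements by $b$, and let $\mathbf H(S)$ be the cohomology of $(\mathcal C(S),\m_1^b)$. Lemma \ref{push} gives unit-preserving isomorphisms
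$$\mathbf H(L_B)\cong HF(L,b;R),\qquad\mathbf H(p)\cong HF(L_F,b_F;R).$$

\begin{lemma}\label{homotopy}
If a map $S'\to S$ over $L_B$ is a homotopy equivalence, then $\mathbf H(S)\to\mathbf H(S')$ is an isomorphism.
\end{lemma}
\begin{proof}
The map $L_{S'}\to L_S$ is a homotopy equivalence, so it induces an isomorphism on de Rham cohomology. Apply Lemma \ref{push}.
\end{proof}

In particular, $\mathbf H(U)\to\mathbf H(q)$ is an isomorphism whenever $U\subset L_B$ is open and contractible and $q\in U$. These isomorphisms are compatible with inclusions. They make the modules $\mathbf H(q)$ into a local system $\HH$ on $L_B$.

\begin{remark}\label{zero}
Suppose that every nonzero vertical class in $\Gamma$ has $\mu\geq2$. Then $\m_{0,\beta}$ has degree at most $0$ for these classes, so $b=0$ is a weak Maurer--Cartan solution over $R$. The components $\mathfrak r_{0,\beta}$ have negative degree, so $b_F=0$.
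\end{remark}

\subsection{The second page and annihilators}

\begin{theorem}\label{main}
Let $(R,w)$ be a vertical coefficient system and $b$ a weak Maurer--Cartan solution in $CF(L)\otimes R$.
\begin{enumerate}
\item There is a spectral sequence $H^i(L_B;\HH)\Rightarrow HF(L,b;R)$, which starts at the second page and has $d_s=0$ for $s>\dim L_B$.
\item The annihilator ideals in $R$ satisfy
$$\big(\Ann HF(L_F,b_F;R)\big)^{c+1}\subset\Ann HF(L,b;R)\subset\Ann HF(L_F,b_F;R).$$
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Choose a finite good cover $\{U_j\}$ of $L_B$. Restriction maps commute with $\m_1^b$, so we can form the double complex
$$\bigoplus_{j_0<\dots<j_i}\mathcal C(U_{j_0}\cap\dots\cap U_{j_i}),$$
which has finitely many columns. A partition of unity shows that the \v Cech direction is a resolution of $\mathcal C(L_B)$. Hence the total cohomology is $\mathbf H(L_B)$.

Taking $\m_1^b$-cohomology first gives the \v Cech complex of $\HH$, by Lemma \ref{homotopy}. The second page is therefore $H^i(L_B;\HH)$, which vanishes unless $0\leq i\leq\dim L_B$.

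(2) The second inclusion holds because $\mathbf H(L_B)\to\mathbf H(p)$ preserves $\e$. For the first, we begin with the following claim.

\emph{If $r\e=0$ in $\mathbf H(p)$ and the inclusion of an open set $U\subset L_B$ is null-homotopic, then $r\e=0$ in $\mathbf H(U)$.}

Choose a smooth map $U\times\R\to L_B$ that is the inclusion on $U\times\{0\}$ and is constant, equal to $p$, on $U\times\{1\}$. We obtain unit-preserving maps
$$\mathbf H(p)\to\mathbf H(U\times\{1\})\xleftarrow{\ \cong\ }\mathbf H(U\times\R)\xrightarrow{\ \cong\ }\mathbf H(U\times\{0\})=\mathbf H(U),$$
where the isomorphisms come from Lemma \ref{homotopy}. This proves the claim.

Now let $r_0,\dots,r_c$ annihilate $\mathbf H(p)$, and cover $L_B$ by open sets $U_0,\dots,U_c$ with null-homotopic inclusions. By the claim, $r_j\e=\m_1^b(x_j)$ for some $x_j\in\mathcal C(U_j)$. Choose an open cover $\{U_j'\}$ with $\overline{U_j'}\subset U_j$, and functions $\chi_j$ supported in $U_j$ and equal to $1$ on $U_j'$. Put
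$$y_j:=r_j\e-\m_1^b(\chi_jx_j)\in\mathcal C(L_B).$$
This cocycle is cohomologous to $r_j\e$, and it restricts to zero over $U_j'$. Restriction is a strict homomorphism, so the iterated product
$$\m_2^b(y_0,\m_2^b(y_1,\dots,\m_2^b(y_{c-1},y_c)\dots))$$
restricts to zero over every $U_j'$. It is therefore zero. Its cohomology class is $\pm r_0\cdots r_c\,\e$, so $r_0\cdots r_c$ annihilates $\mathbf H(L_B)$.
\end{proof}

\subsection{Changing coefficient rings}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Theorem \ref{A}(1) is Theorem \ref{main}(1) for the system \eqref{mainw}.

The complex $C=(CF(L)\otimes\Lambda_0,\m_1^b)$ is finite and free over a valuation ring. We can repeatedly split off a matrix entry of least valuation, as in the theory of torsion exponents \cite[\S6.1]{F1}. This writes $C$ as a finite direct sum of copies of $\Lambda_0$ with zero differential and of two-term complexes $T^s:\Lambda_0\to\Lambda_0$.

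Filter $C$ by the subcomplexes $T^{k\lambda}C$, $k\geq0$. Each graded piece is isomorphic to $C\otimes R_\lambda$, and the filtration respects the splitting. On a summand with zero differential the spectral sequence is constant. On a two-term summand it stabilizes once the page number exceeds $s/\lambda+1$, with limit the associated graded module of $\Lambda_0/T^s$. This proves Theorem \ref{A}(2).

For Theorem \ref{B}, put $\sigma=(c+1)\tau<\lambda$. By Theorem \ref{main}(2), $T^\sigma$ annihilates the cohomology of $C\otimes R_\lambda$. A summand with zero differential would contribute $R_\lambda$ to this cohomology, so there is none. A two-term summand contributes $\Lambda_0/T^{\min(s,\lambda)}$, so $s\leq\sigma$. Hence $T^\sigma$ annihilates the cohomology of $C$.
\end{proof}

\subsection{Weak Maurer--Cartan solutions}

\begin{proposition}\label{exist}
Suppose that every nonzero vertical class in $\Gamma$ has $\mu\geq2$. Let $\rho$ be a local system on $L$ such that $T^\tau$ annihilates $HF(L_F,\rho,0;\Lambda_0)$. If $2(c+1)\tau<\hbar$, then there is a brane $(\rho,b)$ on $L$.
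\end{proposition}
\begin{proof}
Put $\sigma=(c+1)\tau$ and choose a finite $\lambda$ with $2\sigma<\lambda\leq\hbar$. By Remark \ref{zero} and Theorem \ref{main}(2), there are $W\in\Lambda_0$ and an odd $x\in CF(L)\otimes\Lambda_0$ such that
$$\m_0\equiv W\e,\qquad\m_1(x)\equiv T^\sigma\e\pmod{T^\lambda}.$$

Suppose that $b\equiv0\pmod{T^{\lambda-\sigma}}$ and $\m_0^b=W\e+T^sz$ with $s\geq\lambda$. This holds for $b=0$ and $s=\lambda$. The relation $\m_1^b(\m_0^b)=0$ gives $\m_1^b(z)=0$. The $A_\infty$ relation for the pair $(x,z)$, together with unitality, gives
$$\m_1^b\m_2^b(x,z)\equiv\pm\m_2^b(\m_1^bx,z)\equiv\pm T^\sigma z\pmod{T^{\lambda-\sigma}}.$$
So for the right sign, the odd element $y=\pm\m_2^b(x,z)$ satisfies $\m_1^b(y)\equiv T^\sigma z\pmod{T^{\lambda-\sigma}}$. For $b'=b-T^{s-\sigma}y$ we obtain
$$\m_0^{b'}\equiv\m_0^b-T^{s-\sigma}\m_1^b(y)\equiv W\e\pmod{T^{s+\lambda-2\sigma}}.$$
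Each step raises $s$ by $\lambda-2\sigma>0$, so the iteration converges to a solution.
\end{proof}

\section{Uniform vanishing}\label{uniform}

Theorem \ref{B} involves Maurer--Cartan solutions on the fiber that exist only modulo $T^\lambda$. The next lemma controls all of them at once.

\begin{lemma}\label{null}
Suppose that every brane on $L_F$ has zero Floer cohomology over $\Lambda$. Then there is an $N$ such that $T^N$ annihilates $HF(L_F,\rho,b;R_\lambda)$ for every $\lambda$, every $\rho$, and every weak Maurer--Cartan solution $b$ over $R_\lambda$.
\end{lemma}
\begin{proof}
Write $H=H^*(L_F;\C)$, and let $\nu_1,\dots,\nu_r$ be a homogeneous basis of its odd part in degrees at least $3$. By Theorem \ref{found}(4), the degree one part of $b$ can be absorbed into $\rho$. So it suffices to treat $b=\sum x_i\nu_i$ with $x_i\in\Lambda_+$.

Let $\OO^\circ$ be the $T$-adic completion of $\Lambda_0[H_1(L_F;\Z)][x_1,\dots,x_r]$, and let $\OO=\OO^\circ[T^{-1}]$. This is an affinoid algebra over the algebraically closed field $\Lambda$. Its points are the pairs $(\rho,x)$ with $x\in\Lambda_0^r$.

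Each insertion of a $\nu_i$ raises the degree of the output by at least $2$. So for fixed $\beta$, only finitely many terms contribute to $\m_0^b$ and $\m_1^b$. These operations are therefore the values at $(\rho,x)$ of elements
$$M_0\in H\otimes\OO^\circ,\qquad M_1\in\mathrm{End}(H)\otimes\OO^\circ.$$
Let $f_j\in\OO^\circ$ be the components of $M_0$ in positive degrees. Then $M_1\e=0$, and $M_1^2=0$ modulo the $f_j$. Consider the ideal
$$I=\Big\{g\in\OO:\ g\e\in\im M_1+\sum_jf_j\,(H\otimes\OO)\Big\}.$$

We claim that $I$ has no zero $(\rho,x)$ with $x\in\Lambda_+^r$. Since $f_j\in I$, such a zero would be a brane. By hypothesis, $M_1$ has a contracting homotopy $h\in\mathrm{End}(H)\otimes\Lambda$ at that point. Work modulo the $f_j$, and put $\Phi=M_1h+hM_1$. Then $\Phi$ commutes with $M_1$, and so does its adjugate $\Phi'$, which is a polynomial in $\Phi$. Hence
$$\det(\Phi)\,\e=\Phi'\Phi\,\e=M_1(\Phi'h\e).$$
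So $\det\Phi\in I$. But $\det\Phi=1$ at $(\rho,x)$, which proves the claim.

Put $I^\circ=I\cap\OO^\circ$. The algebra $\OO^\circ/I^\circ$ is topologically of finite type and has no $\Lambda_0$-torsion. For such an algebra, every closed point of the reduction modulo $\Lambda_+$ is the specialization of a point of the generic fiber \cite[\S\S7.3, 8.3]{Bo}. By the claim, the reduction of $I^\circ$ therefore has no zero with $x=0$. By Hilbert's Nullstellensatz there is a $g\in I^\circ$ with $g\equiv1$ modulo $\Lambda_+$ and the $x_i$. This $g$ takes values in $1+\Lambda_+$ whenever $x\in\Lambda_+^r$.

Clearing denominators in the definition of $I$ gives an $N$ and $\xi,\eta_j\in H\otimes\OO^\circ$ with
$$T^Ng\,\e=M_1\xi+\sum_jf_j\eta_j.$$
Given a weak Maurer--Cartan solution over $R_\lambda$, lift its coefficients to $\Lambda_+$ and evaluate this identity. The $f_j$ vanish modulo $T^\lambda$ and $g$ is a unit, so $T^N\e$ is exact over $R_\lambda$.
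\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $N$ from Lemma \ref{null}. By Theorem \ref{found}(2) and Lemma \ref{push}, the same $N$ works for every tame almost complex structure on $F$. Choose a finite $\lambda$ with $(c+1)N<\lambda\leq\hbar$, and apply Theorem \ref{B} with $\tau=N$. The last assertion follows from Lemma \ref{coupling}, since the fiber does not depend on $K$.
\end{proof}

\section{Sharpness}\label{sharp}

Fix $m\geq1$ and $K>m+1$. Define
\begin{align*}
E=\big\{([z:s],[z':s'],[\zeta],[\zeta'])&:\ z,z'\in\C\zeta\big\}\subset\PP^{m+1}\times\PP^{m+1}\times\PP^m\times\PP^m,\\
L=\big\{([z:1],[e^{i\phi}z:1],[z],[\bar z])&:\ z\in\C^{m+1},\ |z|=1\big\}\cong S^{2m+1}\times S^1.
\end{align*}
Let $\pi$ be the projection to the last two factors. Let $\eta_1,\dots,\eta_4$ be the Fubini--Study forms of the four factors, normalized so that lines have area one. Put
$$\omega_B=\eta_3+\eta_4,\qquad\omega=(2\eta_1+2\eta_2-2\eta_3)+K\pi^*\omega_B.$$
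This form is K\"ahler because $K>2$, and the complex structure is fibered. On $L$ we have $2\eta_1=2\eta_2=\eta_3=-\eta_4$, so $L$ is a fibered Lagrangian. Its base is $L_B\cong\PP^m$, so $c=m$. Its fiber is the product of the equators in two spheres of area $2$.

\subsection{Classes of disks}
Let $D_1,D_2,D_3,D_4\subset E\setminus L$ be the divisors $z=0$, $s=0$, $z'=0$, $s'=0$. For $\beta\in H_2(E,L;\Z)$, put $k_i=\beta\cdot D_i$ and $d=\omega_B(\pi_*\beta)$. Let $\beta_i$ be the class of the hemisphere in a fiber that meets $D_i$. Let $\theta=[d\phi/2\pi]\in H^1(L)$, and let $\nu\in H^{2m+1}(L)$ be the pullback of the generator of $H^{2m+1}(S^{2m+1})$.

We have $H_2(E,L)=H_2(E)\oplus\Z\beta_3$. The divisors $D_1,\dots,D_4$ are dual to $\eta_1-\eta_3$, $\eta_1$, $\eta_2-\eta_3$, $\eta_2$, and $c_1(E)=\sum[D_i]+(m+1)(\eta_3+\eta_4)$. Checking on $H_2(E)$ and on $\beta_3$, we see that $(k_1,\dots,k_4,d)$ are integral coordinates on $H_2(E,L)$, and that
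\begin{gather*}
\omega(\beta)=\textstyle\sum k_i+Kd,\qquad\mu(\beta)=2\sum k_i+2(m+1)d,\\
\langle\theta,\partial\beta\rangle=-k_1+k_2+k_3-k_4.
\end{gather*}
The vertical part of $\Gamma$ is the free monoid on $\beta_1,\dots,\beta_4$. Let $\gamma$ be the class with $d=1$ and all $k_i=0$.

\begin{lemma}\label{classes}
A non-vertical class $\beta\in\Gamma$ has $\omega(\beta)\geq K$ and $\mu(\beta)\geq2m+2$. If $\mu(\beta)=2m+2$, then $\partial\beta=0$, and either $\beta=\gamma$ or $\omega(\beta)>K$.
\end{lemma}
\begin{proof}
It suffices to treat a single stable disk with $d\geq1$, because every nonzero vertical class in $\Gamma$ has positive area and Maslov index. A component not contained in $D_i$ meets $D_i$ nonnegatively. A sphere in $D_2$ or $D_4$ also does so, because $\eta_1,\eta_2\geq0$. Hence $k_2,k_4\geq0$.

A sphere in $D_1$ has $\eta_1$-degree zero, so its intersection number with $D_1$ is minus its $\eta_3$-degree. Such spheres contribute at least $-d$ in total. If one occurs, then some other component meets $D_1$ positively, because the curve is connected and its boundary misses $D_1$. In all cases $k_1\geq1-d$, and similarly $k_3\geq1-d$. Therefore
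$$\omega(\beta)\geq K+(K-2)(d-1),\qquad\mu(\beta)\geq2m+2+2(m-1)(d-1).$$
If $\mu(\beta)=2m+2$, then $k_2=k_4=0$ and $k_1=k_3=1-d$. This gives $\partial\beta=0$, and $\beta=\gamma$ when $d=1$.
\end{proof}

All nonzero classes in $\Gamma$ thus have $\mu\geq2$, so $(\rho,0)$ is a brane for every $\rho$. The odd part of $H^*(L)$ is spanned by $\theta$ and $\nu$. For degree reasons, $\m_1$ maps both to multiples of $\e$. Only classes with $\mu=2$ contribute to $\m_1(\theta)$, and only classes with $\mu=2m+2$ contribute to $\m_1(\nu)$.

\subsection{The vertical terms}
In $CF(L_F)$ we have $\m_{0,\beta_i}=\epsilon_i\e$ with $\epsilon_i=\pm1$, because one regular hemisphere of each class passes through each point \cite{CO}. The same holds in $CF(L)$, since $\mathfrak r$ is unital and $\mathfrak r_*0=0$.

Changing the relative spin structure by $x\in H^2(E,L;\Z/2)$ multiplies $\m_{k,\beta}$ by $(-1)^{x(\beta)}$ \cite[\S8.1]{F1}. Using the classes dual to the $D_i$, we choose it so that
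$$(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)=(1,1,-1,-1).$$

Consider the vertical coefficient system
$$R=\C[t_1,\dots,t_4]/(t_1,\dots,t_4)^{m+2},\qquad w(\beta_i)=\epsilon_it_i,$$
and put $\ell=t_1-t_2$ and $\ell'=t_3-t_4$. By Theorem \ref{found}(4), the differential of the fiber maps $H^1(L_F)\otimes R$ onto $(\ell,\ell')\e$. On $L$ we have
$$\m_1(\theta)=(\ell'-\ell)\e,\qquad\m_1(\nu)=P\e,$$
where $P$ is a homogeneous polynomial of degree $m+1$.

Theorem \ref{main}(2) shows that $\ell^{m+1}$ lies in the ideal $(\ell'-\ell,P)$. Compare the parts of degree $m+1$. Since $\ell'-\ell$ does not divide $\ell^{m+1}$, we obtain
\begin{equation}\label{P}
P\equiv\kappa\,\ell^{m+1}\pmod{\ell'-\ell}\qquad\text{for some }\kappa\in\C^\times.
\end{equation}

\subsection{The horizontal term}

\begin{lemma}\label{count}
We have $\m_{1,\gamma}(\nu)=\pm\e$. In particular $\hbar=K$.
\end{lemma}
\begin{proof}
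By Lemma \ref{classes}, $\gamma$ is not a sum of two nonzero elements of $\Gamma$. The elements $\m_{0,\gamma}$, $f_{0,\gamma}$ and $f_{1,\gamma}(\nu)$ vanish, because they have negative degree. So by Theorem \ref{found}(3), we may compute $\m_{1,\gamma}(\nu)$ from \eqref{ops}, using any closed form that represents $\nu$. The result is, up to sign, the virtual degree of
$$(\ev_0,\mathrm{pr}\circ\ev_1):\M_2(\gamma)\to L\times S^{2m+1}.$$
We compute this degree over the open set $O$ of pairs with different images in $\PP^m$.

A stable disk of class $\gamma$ has exactly one non-vertical component. If this component is a sphere, then the whole boundary lies in one fiber, which is excluded over $O$. So it is a disk. It has $\mu\geq2m+2$ by Lemma \ref{classes}, so there are no other nonconstant components. There are no constant components either, since the two marked points have different images.

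Thus we have a smooth disk, which misses every $D_i$ by positivity of intersections. We may normalize $s=s'=1$. The function $z'/z$ has no zeros and has modulus one on the boundary, so it is constant.

Let $\xi$ be the coordinate on the disk. The maps $[z(\xi)]$ for $|\xi|\leq1$ and $[\overline{\zeta'(1/\bar\xi)}]$ for $|\xi|\geq1$ glue to a holomorphic sphere of degree one. Hence
$$z(\xi)=g(\xi)(v+\xi v'),$$
where $v,v'\in\C^{m+1}$ are linearly independent and $g$ has no zeros. Because $2|\langle v,v'\rangle|<|v|^2+|v'|^2$, there are scalars $a,a'$ with $|a|>|a'|$ and $|v+\xi v'|=|a+\xi a'|$ on the unit circle. Then $g(\xi)(a+\xi a')$ has no zeros and has modulus one on the boundary, so it is constant.

It follows that $z$ parametrizes the intersection of the unit ball with an affine complex line that misses the origin. Conversely, every such intersection, together with a value of $\phi$, determines a disk of class $\gamma$. Two points of $S^{2m+1}$ with different images in $\PP^m$ lie on exactly one such line. So the evaluation map is a bijection over $O$.

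Finally, $L$ is an orbit of a holomorphic action of $U(m+1)\times U(1)$ on $E$, so all smooth disks on $L$ are regular \cite[\S3]{EL}. Over $O$ the virtual degree is therefore the ordinary degree of a smooth bijection, which is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
For $y\in\Lambda_0^\times$, let $\rho(\partial\beta)=y^{\langle\theta,\partial\beta\rangle}$. The vertical terms of the differential are obtained by substituting
$$(t_1,t_2,t_3,t_4)=(Ty^{-1},\,Ty,\,-Ty,\,-Ty^{-1}).$$
This gives $\ell=\ell'=T(y^{-1}-y)$. By \eqref{P} and Lemmas \ref{classes} and \ref{count},
\begin{equation}\label{final}
\m_1(\theta)=0,\qquad\m_1(\nu)=(\kappa\,\ell^{m+1}+Q)\,\e,
\end{equation}
where $Q\in\Lambda_0$ has valuation $K$ and does not depend on $y$.

Since $\Lambda$ is algebraically closed, there is an $\ell_0$ with $\kappa\ell_0^{m+1}=-Q$. Its valuation is $K/(m+1)>1$. The equation $T(y^{-1}-y)=\ell_0$ reads
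$$y^2+T^{-1}\ell_0\,y-1=0.$$
It is monic over $\Lambda_0$ with unit constant term, so it has a root $y\in\Lambda_0^\times$.

For this $y$, the differential vanishes on the odd part of $CF(L)$. Hence $\e$ is not exact, and $HF(L,\rho,0;\Lambda)\neq0$. On the fiber we have $b_F=0$ by Remark \ref{zero}, and $\ell_0\e$ is exact. So $T^{K/(m+1)}$ annihilates $HF(L_F,\rho,0;\Lambda_0)$.
\end{proof}

\begin{remark}
The exponent in the conclusion of Theorem \ref{B} is also optimal. Given $1\leq\tau<K/(m+1)$, choose $y$ with $\val(\ell)=\tau$. Then $T^\tau$ annihilates the Floer cohomology of the fiber. By \eqref{final}, the annihilator of $HF(L,\rho,0;\Lambda_0)$ is generated by exactly $T^{(m+1)\tau}$.
\end{remark}

\end{document}
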